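# Cohomotopy groups of manifolds in co-degree two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the isomorphism type of $\pi^n(X)$ for every closed smooth manifold $X$ of dimension $n+2$ or $n+3$ in the stable range, with no orientability or spin assumption. The answer is a formula for the order of $\pi^n(X)\otimes\mathbb Z_q$ for each prime power $q$. It uses characteristic classes and primary operations on $X$, on $X\times S^1$, and on their double covers. The main step identifies the one secondary operation that occurs with an Evens norm. This extends the co-degree one computation of Jung and Rot and completes the co-degree three computation of Li, Pan and Wu. The same formulas give the obstruction groups for non-vanishing sections of arbitrary vector bundles.

## 1. Introduction

Let $X$ be a closed connected smooth manifold of dimension $n+k$. For $n\ge k+2$, the set $\pi^n(X)=[X,S^n]$ is a finitely generated abelian group. The Pontryagin–Thom construction identifies it with the bordism group of normally framed $k$-dimensional submanifolds of $X$. For $k=1$, Steenrod [St] computed it up to an extension, which Taylor [Ta] determined by the method of Larmore and Thomas [LT]. Following Kirby, Melvin and Teichner [KMT] and Konstantis [Kon], Jung and Rot [JR] gave a geometric answer for all manifolds: the group is $H_1(X;o_X)$ or an extension of it by $\mathbb Z_2$, and the class $w_1^2+w_2$ governs both the alternative and the extension.

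The closest work in higher co-degree is that of Li, Pan and Wu [LPW]. They settle $k=2$ for oriented manifolds, and describe it for more general complexes using a secondary operation. For oriented manifolds with $k=3$, they obtain short exact sequences whose terms depend on two secondary operations, a tertiary operation and an undetermined 3-primary parameter.

In this article we compute the group for $k=2$ and $k=3$ and all $X$. No higher operation, parameter or extension problem remains in the answer. We write $G/q=G\otimes\mathbb Z_q$. The orders $|G/q|$, for prime powers $q$, determine a finitely generated abelian group $G$. Indeed, $\log_p(|G/p^r|/|G/p^{r-1}|)$ counts the cyclic summands that are infinite or of order divisible by $p^r$.

Let $\xi$ be the stable normal bundle of $X$ and $o$ its orientation sheaf. Put $o_q=o\otimes\mathbb Z_q$ and $H^i=H^i(X;\mathbb Z_2)$. Characteristic classes without an argument are those of $\xi$. We abbreviate
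$$w=w_1(\xi)=w_1(X),\qquad v=w_2(\xi)=w_1^2(X)+w_2(X),$$
$$\mathrm{Sq}^1_\xi x=\mathrm{Sq}^1x+wx,\qquad \mathrm{Sq}^2_\xi x=\mathrm{Sq}^2x+w\,\mathrm{Sq}^1x+vx.$$
For $q$ a power of 2, let $\iota_q\colon H^i\to H^i(X;o_q)$ be induced by $\mathbb Z_2\subset o_q$. Let $\beta_q\colon H^{i-1}\to H^i(X;o_q)$ be the Bockstein of $o\xrightarrow{2}o\to\mathbb Z_2$, followed by reduction mod $q$. The symbol $[q=r]$ is 1 if $q=r$ and 0 otherwise.

Let $R^3_q\subset H^3(X;o_q)$ be generated by $\iota_q\mathrm{Sq}^2_\xi H^1$, by $\beta_qv$, and, if $q=4$ and $v=0$, by $\beta_4(w^2)$.

**Theorem 1.1.** *Let $\dim X=n+2$ with $n\ge4$. For odd $q$ we have $|\pi^n(X)/q|=|H_2(X;o)/q|$. For $q$ a power of 2,*
$$|\pi^n(X)/q|=|H_2(X;o)/q|\cdot\frac{e_q\,|H^1|}{|R^3_q|}.$$
*Here $e_q=2$ if $X$ is spin, or if $X$ is $\mathrm{Pin}^-$ and $q\ge4$. Otherwise $e_q=1$.*

Co-degree three requires two more ingredients. The first comes from double covers. For $a\in H^1$, the double cover $X_a\to X$ has a transfer $\mathrm{tr}$ and a norm $N\colon H^2(X_a;\mathbb Z_2)\to H^4$, recalled in Section 2. For $q$ a power of 2, put
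$$A_q=\{(a,\epsilon)\in H^1\oplus\mathbb Z_2:\ a(v+wa)=0,\ \ \epsilon v=[q=2]\,\mathrm{Sq}^1_\xi a\}.$$
Each element of $A_q$ has a *norm class* in $H^4(X;o_q)$.

- If $q\ge4$, choose $y\in H^2(X_a;\mathbb Z_2)$ with $\mathrm{tr}\,y=v+wa$. The norm class is $\iota_qN(y)+[q=4]\,\beta_4(a^3+w^2a)$.
- If $q=2$, let $t$ generate $H^1(S^1;\mathbb Z_2)$. On the double cover of $X\times S^1$ given by $a+\epsilon t$, choose $y$ with $\mathrm{tr}\,y=v+wt+(w+t)(a+\epsilon t)$. Write $N(y)=N_4+N_3t$. The norm class is $N_4+\mathrm{Sq}^1_\xi N_3$.

The classes $y$ exist by the Gysin sequence. Let $R^4_q\subset H^4(X;o_q)$ be generated by $\iota_q\mathrm{Sq}^2_\xi H^2$, by $\beta_q\mathrm{Sq}^2_\xi H^1$, and by the norm classes. For odd $q$, put $R^4_q=0$.

The second ingredient is a division of manifolds into four types:
$$m=\begin{cases}2&\text{if }w\ne0,\\ 6&\text{if }w=0\text{ and }w_3\notin vH^1,\\ 12&\text{if }w=0,\ v\ne0\text{ and }w_3\in vH^1,\\ 24&\text{if }w=v=0.\end{cases}$$
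The condition on $w_3$ appears in Poincaré dual form in [LPW, Theorem 1.3]. For a prime power $q$, put $g=\gcd(m,q)$. Let $\mu_q\in H^4(X;o_q)$ be the image, under $\mathbb Z_g\subset o_q$, of the following class mod $g$:

| $g=1$ | $g=2$ | $g=3$ | $g\ge4$, $m=24$ | $g=4$, $m=12$ |
|---|---|---|---|---|
| $0$ | $w_4$ | $p_1$ | $\frac12p_1$ | $\kappa$ |

The characteristic class $\kappa$ is defined in Lemma 6.3. If $v$ lifts to an integral class $e$, one may take $\kappa=\frac12(p_1+3e^2)$. Let $\mathrm{ord}(\mu_q)$ be the order of $\mu_q$ in $H^4(X;o_q)/R^4_q$. Our main theorem is the following.

**Theorem 1.2.** *Let $\dim X=n+3$ with $n\ge5$. For $q$ a power of 2,*
$$|\pi^n(X)/q|=|H_3(X;o)/q|\cdot\frac{|H^2|\,|A_q|}{2\,|R^4_q|}\cdot\frac{\gcd(m,q)}{\mathrm{ord}(\mu_q)}.$$
*For odd prime powers $q$, the same formula holds without the middle factor.*

The proof shows that $R^4_q$ and $\mathrm{ord}(\mu_q)$ do not depend on the choices made. It also locates the framed submanifolds that lie in a disk. These form the image of the map $\pi_k^s\to\pi^n(X)$ induced by the collapse $X\to S^{n+k}$.

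**Theorem 1.3.** *Let $n\ge k+2$.*

1. *For $k=2$, the map $\pi_2^s\to\pi^n(X)$ is injective if and only if $X$ is $\mathrm{Pin}^-$. It is split injective if and only if $X$ is spin.*
2. *For $k=3$, a generator of $\pi_3^s$ has order $\gcd(m,q)/\mathrm{ord}(\mu_q)$ in $\pi^n(X)/q$. The map $\pi_3^s\to\pi^n(X)$ is split injective if and only if $X$ is spin, $p_1\equiv0\bmod3$, and the mod 8 reduction of $\frac12p_1$ equals $\iota_8(b^2)$ for some $b\in H^2$.*

The argument passes through twisted spin bordism. Brumfiel and Morgan [BM] describe the dual of untwisted three-dimensional spin bordism by cochains. Cochain models for the twisted groups occur in the physics of fermionic phases [TY, ABK, RNQWG], and Koschorke [Kos] gives exact sequences for low-dimensional twisted framed bordism. We do not use these descriptions. Our new tools are the norm formula of Theorem 4.2 and the congruence of Proposition 6.4.

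Section 2 collects background. Sections 3 and 4 determine the homology classes that are represented by normally spin manifolds. Section 5 computes twisted spin bordism and proves Theorem 1.1. Section 6 passes to framed bordism and proves Theorem 1.2. Section 7 contains examples, and Section 8 treats vector bundles.

## 2. Preliminaries

### Framed and spin bordism

By Freudenthal's theorem and Atiyah duality [At], $\pi^n(X)\cong\pi_k(T)$, where $T=X^\xi$ is the Thom spectrum with Thom class $U$ in degree zero. The map $\pi_k^s\to\pi^n(X)$ is induced by the bottom cell of $T$.

In Sections 2–6, **$X$ is any connected CW complex with finite skeleta and $\xi$ is any stable vector bundle over it**. We prove the theorems for $\pi_k(T)$, reading "$\mathrm{Pin}^-$" as $v=0$ and "spin" as $w=v=0$. We usually suppress the Thom isomorphism, under which $\mathrm{Sq}^i$ on $T$ becomes $\mathrm{Sq}^i_\xi$ on $X$.

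For a connective spectrum $Y$ of finite type, put $\Omega_i(Y)=\pi_i(M\mathrm{Spin}\wedge Y)$, and let $h\colon\Omega_i(Y)\to H_i(Y;\mathbb Z)$ be the natural map. An element of $\Omega_i(T)$ is represented by a closed manifold $M$, a map $f\colon M\to X$, and a stable isomorphism $-TM\cong\zeta\oplus f^*\xi$ with $\zeta$ spin.

The cofibre of $\mathbb S\to M\mathrm{Spin}$ is 3-connected, and its fourth homotopy group is $H_4(B\mathrm{Spin})=\mathbb Z$. Hence $\pi_i(Y)=\Omega_i(Y)$ for $i\le2$, and there is a natural exact sequence
$$\Omega_4(Y)\xrightarrow{\ \lambda\ }H_0(Y;\mathbb Z)\to\pi_3(Y)\to\Omega_3(Y)\to0.\tag{2.1}$$
Here $\lambda$ is the Hurewicz map followed by the slant product with $-\frac12p_1(\zeta)$. The case $Y=\mathbb S$ shows that the second map sends a bottom cell to the image of a generator $\nu\in\pi_3^s=\mathbb Z_{24}$. For oriented $\xi$, the signature theorem gives
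$$\lambda(M,f)=\tfrac12\big(3\sigma(M)+\langle f^*p_1,[M]\rangle\big).\tag{2.2}$$

### Finite coefficients

Let $\mathbb S/q$ be the Moore spectrum and $T_q=T\wedge\mathbb S/q$. For every homology theory $E$, the sequence
$$0\to E_i(T)/q\to E_i(T_q)\to E_{i-1}(T)[q]\to0\tag{2.3}$$
is exact, where $G[q]$ denotes the $q$-torsion of $G$. We have $H_i(T_q;\mathbb Z)=H_i(X;o_q)$, and its group of $\mathbb Q/\mathbb Z$-valued characters is $H^i(X;o_q)$.

Let $q$ be a power of 2, and let $t$ generate $H^1(\mathbb S/q;\mathbb Z_2)$. A class in $H^i(T_q;\mathbb Z_2)$ has the form $x+x't$ with $x\in H^i$ and $x'\in H^{i-1}$. It defines the character $\iota_qx+\beta_qx'$. To see this, evaluate it on a cycle, which is a pair of chains $z,z'$ with $\partial z=\pm qz'$. The Cartan formula gives
$$\mathrm{Sq}^2(x+x't)=\mathrm{Sq}^2_\xi x+\big(\mathrm{Sq}^2_\xi x'+[q=2]\,\mathrm{Sq}^1_\xi x\big)t.\tag{2.4}$$
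The mod 2 reduction of $\beta_q$ is $\mathrm{Sq}^1_\xi$, and $\beta_q\mathrm{Sq}^1_\xi=0$. For $q\ge4$, the mod 2 reduction of $\iota_q$ is zero.

### The spectral sequence

Apply $\mathrm{Hom}(-,\mathbb Q/\mathbb Z)$ to the Atiyah–Hirzebruch spectral sequence for $\Omega_*(Y)$. The result has
$$E_2^{i,0}=\mathrm{Hom}(H_i(Y),\mathbb Q/\mathbb Z),\qquad E_2^{i,1}=E_2^{i,2}=H^i(Y;\mathbb Z_2),\qquad E_2^{i,3}=0.$$
The differential $d_2$ is $\mathrm{Sq}^2$ on row 2 and $\frac12\mathrm{Sq}^2$ on row 1; see Teichner [Te]. Here $\frac12x$ denotes the character defined by a mod 2 class $x$.

A *relation of degree $i$* is a character of $H_i(Y)$ that vanishes on $h(\Omega_i(Y))$. The relations form the subgroup $R^i(Y)\subset E_2^{i,0}$ of elements killed by differentials. For $i=3,4$, it is generated by the image of $d_2$ and representatives of $d_3(E_3^{i-3,2})$. For $Y=T_q$, formula (2.4) shows that the image of $d_2$ in $E_2^{i,0}$ is
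$$I^i_q=\iota_q\mathrm{Sq}^2_\xi H^{i-2}+\beta_q\mathrm{Sq}^2_\xi H^{i-3}.$$
Since $\mathrm{Sq}^2_\xi a=a(v+wa)$ for $a\in H^1$, it also shows that $E_3^{1,2}(T_q)=A_q$.

### Double covers and the norm

Let $p\colon X_a\to X$ be a double cover, and write $y\mapsto\bar y$ for the action of the deck transformation. The Gysin sequence says that $\ker\mathrm{tr}=\operatorname{im}p^*$ and that $\operatorname{im}\mathrm{tr}$ is the kernel of multiplication by $a$.

Pairs $(a,y)$ with $y\in H^2(X_a;\mathbb Z_2)$ are pulled back from
$$\mathcal D=S^\infty\times_{\mathbb Z_2}\big(K(\mathbb Z_2,2)\times K(\mathbb Z_2,2)\big).$$
The norm $N(y)$ is the pullback of Steenrod's external square of the fundamental class [SE, Ev]. It is natural and satisfies
$$N(y+y')=N(y)+N(y')+\mathrm{tr}(y\bar y'),\qquad N(p^*b)=b^2+a\,\mathrm{Sq}^1b+a^2b.\tag{2.5}$$
For the trivial cover, $N(y_1,y_2)=y_1y_2$. With $\tau=\mathrm{tr}\,y$, the mod 2 cohomology of $\mathcal D$ through degree three has basis $1,a,a^2,\tau,a^3,\mathrm{Sq}^1\tau$, and $a\tau=0$.

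## 3. Relations in degree three

Let $P$ be the reduced suspension spectrum of $\mathbb RP^\infty$, and let $x\in H^1(P;\mathbb Z_2)$ be the generator. If $L$ is the tautological line bundle, the Thom spectrum of $L-1$ is $\Sigma^{-1}P$. Since $\mathrm{Sq}^2x=0$, we may regard $x$ as an element of $E_3^{1,2}$.

**Lemma 3.1.** *We have $d_3x=0$ for $P$, and for $P\wedge\mathbb S/q$ when $q=2^r\ge8$. For $P\wedge\mathbb S/4$ we have $d_3x=\beta_4(x^3)$.*

*Proof.* We have $\Omega_3(P)\cong\Omega_2^{\mathrm{Pin}^-}\cong\mathbb Z_8$ by [KT]. There are three nonzero $E_2$-terms of total degree three, each of order two, so all of them survive. The lowest filtration is therefore $4\mathbb Z_8$. Its image generates the lowest filtration of $\Omega_3(P\wedge\mathbb S/q)$. By (2.3), this image is nonzero exactly when $q\ge8$. For $q=4$, the class $d_3x$ is thus a nonzero element of a quotient of $H^4(\mathbb RP^\infty;\mathbb Z_4)=\{0,\beta_4(x^3)\}$. ∎

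**Proposition 3.2.** *For $q$ a power of 2, we have $R^3(T_q)=R^3_q$. If $v=0$, the class $U\in E_2^{0,2}(T)$ survives. If $w=v=0$, it survives for $T_2$ as well.*

*Proof.* For $T_q$ we have $d_2U=v+[q=2]\,wt$. If this is nonzero, then $R^3(T_q)=I^3_q=R^3_q$. If $q=2$ and $w=v=0$, then $d_3U=0$ by naturality, because $H^3(B\mathrm{Spin};\mathbb Z_2)=0$.

It remains to compute $d_3U$ when $v=0$, for $T$ and for $T_q$ with $q\ge4$. The universal example is the homotopy fibre $B'$ of $w_2\colon BO\to K(\mathbb Z_2,2)$. The map $w_1\colon B'\to\mathbb RP^\infty$ has 3-connected fibre $B\mathrm{Spin}$, and $L-1$ defines a section. Restriction to this section is an isomorphism on cohomology through degree three, with any local coefficients. Lemma 3.1 now gives $d_3U=0$ for $T$ and $d_3U=[q=4]\,\beta_4(w^2)$ for $T_q$. ∎

## 4. Relations in degree four

We begin with a statement about 4-manifolds. The quadratic form in its proof is of the kind introduced by Browder and Livesay [BL].

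**Lemma 4.1.** *Let $M$ be a closed 4-manifold with second Wu class $v_2$, and let $a\in H^1(M;\mathbb Z_2)$. If $y\in H^2(M_a;\mathbb Z_2)$ satisfies $\mathrm{tr}\,y=v_2+w_1(M)a$, then $\langle N(y),[M]\rangle=0$.*

*Proof.* By (2.5), $\varphi(z)=\langle N(z),[M]\rangle$ is a quadratic form on $H^2(M_a;\mathbb Z_2)$. It refines the nonsingular pairing $(z,z')=\langle z\bar z',[M_a]\rangle$. Recall that such a form has Arf invariant zero if it vanishes on a subspace of half the dimension.

We first show that $\mathrm{Arf}(\varphi)=0$ for every pair $(M,a)$. If the pair bounds $(W,a)$, then $\varphi$ vanishes on the image of $H^2(W_a;\mathbb Z_2)$, which has half the dimension. So the Arf invariant is a homomorphism on the unoriented bordism group $\mathfrak N_4(\mathbb RP^\infty)$. By [CF], this group has the following generators.

- Manifolds with the trivial cover. Here $\varphi$ vanishes on the classes supported on one sheet.
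- The cover $S^2\times\mathbb RP^2\to\mathbb RP^2\times\mathbb RP^2$. The form has rank two, and it vanishes on the class pulled back from $S^2$ by naturality of $N$.
- The cover $S^4\to\mathbb RP^4$. The form has rank zero.

In each case the Arf invariant is zero.

Now put $\Lambda=p^*H^2(M;\mathbb Z_2)$. Poincaré duality gives $\Lambda^\perp=\ker\mathrm{tr}=\Lambda$, so $\Lambda$ has half the dimension. By (2.5) and Wu's formulas,
$$\varphi(p^*b)=\langle b^2+\mathrm{Sq}^1(ab),[M]\rangle=\langle(v_2+w_1(M)a)\,b,[M]\rangle=(p^*b,y).$$
Hence the form $\varphi+(-,y)$ vanishes on $\Lambda$. Its Arf invariant is $\mathrm{Arf}(\varphi)+\varphi(y)$, so $\varphi(y)=0$. ∎

**Theorem 4.2.** *Let $a\in H^1$ and $y\in H^2(X_a;\mathbb Z_2)$ satisfy $\mathrm{tr}\,y=v+wa$. Then $d_3a=\frac12N(y)$ in $E_3^{4,0}(T)$. For $q=2^r\ge4$,*
$$d_3a=\iota_qN(y)+[q=4]\,\beta_4(a^3+w^2a)\quad\text{in }E_3^{4,0}(T_q).$$

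*Proof.* By naturality, it suffices to treat the universal example $\mathcal U$. This is the homotopy pullback of
$$BO\xrightarrow{(w_1,w_2)}K(\mathbb Z_2,1)\times K(\mathbb Z_2,2)\xleftarrow{(w,\ \tau+wa)}\mathbb RP^\infty\times\mathcal D.$$
The map $\mathcal U\to\mathbb RP^\infty\times\mathcal D$ has fibre $B\mathrm{Spin}$. Therefore $H^1$, $H^2$ and $H^3$ have the bases
$$w,a;\qquad w^2,wa,a^2,\tau;\qquad w^3,w^2a,wa^2,a^3,w\tau,\mathrm{Sq}^1\tau.$$

*The formula for $T$.* We have $\mathrm{Sq}^2_\xi a=0$ and $\mathrm{Sq}^2_\xi w=w^3+w^2a+w\tau\ne0$. So $R^4(T)$ is generated by $\frac12\mathrm{Sq}^2_\xi H^2$ and a representative of $d_3a$. For $(M,f)\in\Omega_4(T)$ we have $f^*w=w_1(M)$ and $f^*v=v_2(M)$. Lemma 4.1 thus shows that $\frac12N(y)\in R^4(T)$.

It remains to see that $\frac12N(y)\notin\frac12\mathrm{Sq}^2_\xi H^2$. Map $S^2\times S^2$ to $\mathcal U$ using the trivial cover, the pair $y=(y_1,y_2)$ of standard generators, and the plane bundle with Euler class $y_1+y_2$. Then $N(y)$ pulls back to $y_1y_2\ne0$. Every class in $H^2$ pulls back to $0$ or $v$, and $\mathrm{Sq}^2_\xi v=v^2+v^2=0$ there. This proves the first formula.

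*The formula for $T_q$.* Let $\rho\in H^4(\mathcal U;o_q)$ represent $d_3a$. By the first formula, we may change $\rho$ by an element of $I^4_q$ so that $\rho-\iota_qN(y)$ vanishes on $H_4(\mathcal U;o)$. By (2.3), this difference then comes from a character of $H_3(\mathcal U;o)[q]$.

The twisted chain complex of $\mathbb RP^\infty$ is a sum of complexes $\mathbb Z\xrightarrow2\mathbb Z$. Hence $H_3(\mathcal U;o)=H_3(\mathbb RP^\infty\times\mathcal D;o)$ is killed by 2, and the difference lies in $\beta_qH^3$. The map $\beta_q$ annihilates
$$\mathrm{Sq}^1_\xi w^2=w^3,\qquad\mathrm{Sq}^1_\xi a^2=wa^2,\qquad\mathrm{Sq}^1_\xi\tau=\mathrm{Sq}^1\tau+w\tau,$$
and it sends $\mathrm{Sq}^2_\xi w=w^3+w^2a+w\tau$ into $I^4_q$. So there are constants $c_1,c_2\in\mathbb Z_2$ with
$$d_3a=\iota_qN(y)+\beta_q(c_1a^3+c_2w^2a).\tag{4.1}$$

Two examples determine the constants. In both, $a(v+wa)=0$, so a class $y$ exists. In both, $\beta_q\mathrm{Sq}^2_\xi H^1=0$, so $I^4_q$ and $\iota_qN(y)$ reduce to zero mod 2.

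First take $X=\mathbb RP^\infty$, $\xi=0$ and $a=x$. The class $a$ is pulled back along $T\to P$, so $d_3a=[q=4]\,\beta_4(x^3)$ by Lemma 3.1. Reducing (4.1) mod 2 gives $c_1x^4=[q=4]\,x^4$.

Next take $X=\mathbb RP^\infty\times S^1$, $\xi=L-1$, and let $a=s$ be the generator from $S^1$. The projection $T=\Sigma^{-1}P\wedge S^1_+\to P$ pulls $x^{i+1}$ back to $x^isU$. So $d_3a=[q=4]\,\beta_4(x^2s)$. Reducing (4.1) mod 2 gives $c_2x^3s=[q=4]\,x^3s$.

Thus $c_1=c_2=[q=4]$. ∎

**Proposition 4.3.** *For every prime power $q$, we have $R^4(T_q)=R^4_q$.*

*Proof.* For odd $q$, rows 1 and 2 vanish and both groups are zero.

Let $q=2^r\ge4$. The group $A_q$ is generated by the classes $a$ of Theorem 4.2, together with $t$ if $v=0$. The class $t$ is the pullback of $\Sigma U$ along $T_q\to\Sigma T$, so $d_3t=0$ by Proposition 3.2. Theorem 4.2 gives the claim.

Let $q=2$. The spectrum $\mathbb S/2$ is the Thom spectrum of $L-1$ over $S^1$. So $T_2$ is the Thom spectrum of a bundle over $X\times S^1$ whose first two Stiefel–Whitney classes are $w+t$ and $v+wt$. Apply the first formula of Theorem 4.2 to this bundle and the class $a+\epsilon t$. It says that $d_3(a+\epsilon t)$ is the character of $N_4+N_3t$, which is $N_4+\mathrm{Sq}^1_\xi N_3$. ∎

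## 5. Twisted spin bordism

**Proposition 5.1.** *For odd $q$ and $k\le3$, we have $|\Omega_k(T)/q|=|H_k(X;o)/q|$. For $q$ a power of 2,*
$$\frac{|\Omega_2(T)/q|}{|H_2(X;o)/q|}=\frac{e_q|H^1|}{|R^3_q|},\qquad\frac{|\Omega_3(T)/q|}{|H_3(X;o)/q|}=\frac{|H^2|\,|A_q|}{2\,|R^4_q|}.$$

*Proof.* After inverting 2, the map $h\colon\Omega_k(T)\to H_k(X;o)$ is an isomorphism for $k\le3$. This proves the first claim and shows that the two groups have the same rank $b_k$.

Let $q$ be a power of 2 and $k\in\{2,3\}$. In the spectral sequence of $T_q$, whose terms are finite, put
$$\chi_r=\prod_{i+j\le k}|E_r^{i,j}|^{(-1)^{k-i-j}}.$$
Differentials within total degree at most $k$ do not change this product. Hence $\chi_\infty=\chi_2/\Delta$, where $\Delta$ is the product of the orders of the images of the differentials leaving total degree $k$.

A finitely generated abelian group satisfies $|G/q|=q^{\operatorname{rk}G}|G[q]|$. By (2.3), the product $\chi_\infty$ therefore telescopes to
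$$\chi_\infty=|\Omega_k(T)/q|\,q^{-c},\qquad c=b_{k-1}-b_{k-2}+\cdots.$$
In the same way, row 0 contributes $|H_k(X;o)/q|\,q^{-c}$ to $\chi_2$. For $j=1,2$ we have $E_2^{i,j}=H^i\oplus H^{i-1}$, so row $j$ contributes $|H^{k-j}|$. Finally,
$$\Delta=|d_2E_2^{k-2,2}|\cdot|R^{k+1}(T_q)|.$$
The first factor is $2/e_q$ for $k=2$ and $2|H^1|/|A_q|$ for $k=3$. Propositions 3.2 and 4.3 give the second factor. ∎

*Proof of Theorem 1.1 and Theorem 1.3(1).* Theorem 1.1 follows because $\pi_2(T)=\Omega_2(T)$. The image of $\pi_2^s$ is dual to $E_\infty^{0,2}(T)$. Since $d_2U=v$, Proposition 3.2 shows that it is nonzero exactly when $v=0$. An element of order two generates a summand exactly when it is nonzero mod 2. By (2.3), this means $E_\infty^{0,2}(T_2)\ne0$, which holds exactly when $w=v=0$. ∎

## 6. The kernel of the map to spin bordism

By (2.1), it remains to find the image of $\lambda$. Let $F_j\subset\Omega_4(T)$ consist of the classes supported on the $j$-skeleton of $X$. Then $F_3=\ker h$. Since $\Omega_3^{\mathrm{Spin}}=0$, the group $F_3/F_2$ is a quotient of the annihilator of $\mathrm{Sq}^2_\xi H^1$ in $H_3(X;\mathbb Z_2)$.

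We will use two elements of $\Omega_4$ repeatedly:

- $z_1$ is $\mathbb CP^2$ with the Hopf bundle. It has $p_1=1$ and $\lambda=2$.
- $z_2$ is $S^4$ with the generator of $\pi_4(BSO)$ for which $p_1=2$. It has $\lambda=1$.

**Lemma 6.1.** *Let $w=0$. If the class of $z\in F_3$ in $F_3/F_2$ is represented by $\bar z\in H_3(X;\mathbb Z_2)$, then $\lambda(z)\equiv2\langle w_3,\bar z\rangle\bmod4$.*

*Proof.* By naturality, assume $X=BSO$. Over the 2-skeleton, $p_1$ vanishes and $v$ has an integral lift with square zero. A manifold representing an element of $F_2$ therefore has a characteristic class of square zero. By van der Blij's lemma, its signature is divisible by 8. So (2.2) gives $\lambda(F_2)\subset4\mathbb Z$.

The class $h(2z_1-z_2)$ is torsion, because $p_1$ vanishes on it. All torsion in $H_*(BSO;\mathbb Z)$ has order two. Hence $4z_1-2z_2\in F_3$, and this element has $\lambda=6$. Since $H_3(BSO;\mathbb Z_2)=\mathbb Z_2$ is detected by $w_3$, the claim follows. ∎

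**Lemma 6.2.** *The image of $\lambda\colon\Omega_4(T)\to H_0(T)$ contains $mH_0(T)$.*

*Proof.* If $w\ne0$, then $H_0(T)=\mathbb Z_2$. Let $w=0$. The image always contains 24, since $24\nu=0$. If $v\ne0$, then $\eta^2$ vanishes in $\pi_2(T)$ by Theorem 1.3(1). So $12\nu=\eta^3$ vanishes in $\pi_3(T)$, and the image contains 12.

If $w_3\notin vH^1$, some $\bar z\in H_3(X;\mathbb Z_2)$ annihilates $vH^1=\mathrm{Sq}^2_\xi H^1$ but not $w_3$. By Lemma 6.1, the image then also contains an integer congruent to 2 mod 4. Hence it contains 6. ∎

We now define $\kappa$. Suppose that $w=0$ and $w_3=cv$ with $c\in H^1$. Let $\mathbb Z^c$ denote the integers twisted by $c$. The equation $\mathrm{Sq}^1v+cv=0$ says that $v$ lifts to a class $\tilde v\in H^2(X;\mathbb Z^c/4)$.

Represent $\tilde v$ by a $\mathbb Z^c$-valued cochain $u$. The usual formula $u\cup u+u\cup_1\delta u$ defines a Pontryagin square $\mathcal P(\tilde v)\in H^4(X;\mathbb Z_8)$ with constant coefficients. It is natural, and it equals $e^2$ when $\tilde v$ is the reduction of $e\in H^2(X;\mathbb Z^c)$.

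The pairs $(c,\tilde v)$ are classified by $K=S^\infty\times_{\mathbb Z_2}K(\mathbb Z_4,2)$, where $\mathbb Z_2$ acts by $-1$. Let $B$ be the homotopy pullback of $BSO\to K(\mathbb Z_2,2)\leftarrow K$. The triple $(\xi,c,\tilde v)$ gives a map $X\to B$, along which we pull back the following class.

**Lemma 6.3.** *There is a unique $\kappa\in H^4(B;\mathbb Z_4)$ with the following properties.*

- *Its mod 2 reduction is $w_4+c^4+c^2v$.*
- *On $H_4(B;\mathbb Z)$, we have $2\kappa\equiv p_1+3\mathcal P(\tilde v)\bmod8$.*

*Moreover, the kernel of $c^4+c^2v$ on $H_4(B;\mathbb Z)$ is generated by $h(z_1)$ and $h(z_2)$, and $2\,\Omega_3(B^\xi)=0$.*

*Proof.* In degrees 0 to 4, the integral homology of $K(\mathbb Z_4,2)$ is $\mathbb Z,0,\mathbb Z_4,0,\mathbb Z_8$. The last group is generated by $\mathbb CP^2$; see [Wh]. The fibration $K\to\mathbb RP^\infty$ has a section. In its Serre spectral sequence, the terms $E^2_{1,2}$ and $E^2_{2,2}$ have order two. It follows that $2H_3(K)=0$ and that $\mathbb CP^2$ generates a subgroup of index at most two in $H_4(K)$.

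The map $B\to K$ has fibre $B\mathrm{Spin}$. Hence $2H_3(B)=0$, and $h(z_1),h(z_2)$ generate a subgroup of index at most two in $H_4(B)$.

For a third cycle, take $Z=\mathbb RP^3\times S^1$. Let $V$ be the sum of the line bundles given by the generators $x$ and $s$ of the two factors. Put $\xi=V-\det V$ and $c=x+s$, and let $\tilde v$ be the reduction of the twisted Euler class of $V$. Then $v=xs$ and $w_4=c^2v=x^3s$. The Euler class and $p_1$ are torsion. We obtain the following values.

| | $p_1$ | $\mathcal P(\tilde v)$ | $w_4$ | $c^4+c^2v$ |
|---|---|---|---|---|
| $z_1$ | 1 | 1 | 0 | 0 |
| $z_2$ | 2 | 0 | 1 | 0 |
| $Z$ | 0 | 0 | 1 | 1 |

The last column shows that these three cycles generate $H_4(B)$, and it proves the assertion about the kernel. The table also shows that $\frac12(p_1+3\mathcal P(\tilde v))$ is a homomorphism $H_4(B)\to\mathbb Z_4$ whose reduction is $w_4+c^4+c^2v$. Since $2H_3(B)=0$, the map $\mathrm{Ext}(H_3(B),\mathbb Z_4)\to\mathrm{Ext}(H_3(B),\mathbb Z_2)$ is bijective. The universal coefficient theorem now gives existence and uniqueness of $\kappa$.

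Finally, $H^1(B;\mathbb Z_2)$ is spanned by $c$, and $H^2(B;\mathbb Z_2)$ by $v$ and $c^2$. In the spectral sequence of $B^\xi$, the class $v\in E_2^{2,1}$ is $d_2U$. The differentials $d_2c=cv$ and $d_2c^2=\frac12(c^4+c^2v)$ are nonzero on $Z$. So $E_\infty^{1,2}=E_\infty^{2,1}=0$, and $\Omega_3(B^\xi)$ embeds in $H_3(B)$. ∎

For $z\in\Omega_4(T_q)$, let $\mu(z)\in\mathbb Z_g$ be the value on $h(z)$ of the mod $g$ class that defines $\mu_q$. The case $m=12$ of the next result contains a twisted form of Morita's formula [Mo] for the signature mod 8.

**Proposition 6.4.** *On $\Omega_4(T_q)$, we have $\lambda\equiv\pm\mu\bmod g$.*

*Proof. The case $g=2$.* We prove $\lambda\equiv w_4\bmod2$ for all even $q$ and all $\xi$. Let $U'$ be the Thom class of $M\mathrm{Spin}$, and let $u$ be the bottom mod 2 class of $T_q$. The class
$$\mathrm{Sq}^4(U'\otimes u)=w_4(\zeta)U'\otimes u+U'\otimes\mathrm{Sq}^4u$$
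vanishes on spherical homology classes. The first term gives $\lambda$ mod 2, because $w_4(\zeta)$ is the reduction of $\frac12p_1(\zeta)$. In the second term, $\mathrm{Sq}^4u=w_4+[q=2]\,w_3t$. Its character is $\iota_qw_4$, since $\mathrm{Sq}^1\mathrm{Sq}^3=0$ implies $\mathrm{Sq}^1_\xi w_3=0$.

*The case $g=3$.* The reduced power $P^1$ multiplies the Thom class of an oriented bundle by $p_1$. The same argument gives $-2\lambda+p_1\equiv0\bmod3$.

*The case $m=24$, $g\ge4$.* We may assume $X=B\mathrm{Spin}$. Then $\Omega_3(T)=0$ by the spectral sequence, so every element of $\Omega_4(T_q)$ comes from a closed manifold. That manifold is spin, and its signature is divisible by 16 by Rokhlin's theorem. Now (2.2) gives $\lambda\equiv\frac12p_1\bmod8$.

*The case $m=12$, $g=4$.* We may assume $X=B$. First let $z\in\Omega_4(T)$. The relation $\mathrm{Sq}^2_\xi c^2=c^4+c^2v$ vanishes on $h(z)$. By Lemma 6.3, $z$ is a combination of $z_1$, $z_2$ and an element of $F_3$. On $z_1$ and $z_2$, both $\lambda$ and $\kappa$ take the values 2 and 1. On $F_3$, both vanish mod 4, by Lemma 6.1 and $w_3=cv$. So the congruence holds on the image of $\Omega_4(T)$.

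Let $j\colon T_2\to T_q$ be induced by the map of Moore spectra that has degree $q/2$ on the bottom cell and degree 1 on the top cell. Since $2\,\Omega_3(T)=0$, sequence (2.3) shows that $\Omega_4(T_q)$ is generated by the images of $\Omega_4(T)$ and $j_*$. For $z\in\Omega_4(T_2)$, we have mod 4
$$\lambda(j_*z)=\tfrac q2\lambda(z),\qquad\kappa(j_*z)=\tfrac q2\langle w_4+c^4+c^2v,h(z)\rangle.$$
These agree by the case $g=2$, because $c^4+c^2v\in R^4(T_2)$. ∎

*Proof of Theorem 1.2 and Theorem 1.3(2).* By Lemma 6.2 and Proposition 6.4, the cokernel of $\lambda$ for $T_q$ is $\mathbb Z_g/\mu(\Omega_4(T_q))$. The order of $\mu(\Omega_4(T_q))$ is the order of the character $\mu_q$ restricted to the image of $h$. By Proposition 4.3, this is $\mathrm{ord}(\mu_q)$. So the cokernel has order $g/\mathrm{ord}(\mu_q)$.

By (2.1) and (2.3), this is also the order of $\nu$ in $\pi_3(T)/q$. Since $\pi_2(T)=\Omega_2(T)$, the same sequences give
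$$|\pi_3(T)/q|=|\Omega_3(T)/q|\cdot g/\mathrm{ord}(\mu_q).$$
Together with Proposition 5.1, this proves Theorem 1.2.

The map from $\pi_3^s$ is split injective exactly when $\nu$ has order 8 in $\pi_3(T)/8$ and order 3 in $\pi_3(T)/3$. This means that $m=24$, $\mu_8\in R^4_8$ and $\mu_3=0$. For spin $\xi$ we have $\mathrm{Sq}^2_\xi H^1=0$, and we may take $y=0$ in every norm class. Hence $R^4_8=\{\iota_8(b^2):b\in H^2\}$. ∎

## 7. Examples

**Example 7.1.** For $X=\mathbb RP^d$ we have $\xi=-(d+1)L$. In the stable range, the theorems give the following groups.

| $d\bmod8$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $\pi^{d-2}$ | $\mathbb Z_2$ | $0$ | $\mathbb Z_8$ | $\mathbb Z_2^2$ | $\mathbb Z_2$ | $0$ | $\mathbb Z_8$ | $\mathbb Z_2^2$ |
| $\pi^{d-3}$ | $\mathbb Z_2$ | $\mathbb Z_{12}$ | $\mathbb Z_2$ | $\mathbb Z_4\oplus\mathbb Z_{48}$ | $\mathbb Z_2^2$ | $\mathbb Z_{12}$ | $\mathbb Z_2$ | $\mathbb Z_8\oplus\mathbb Z_{24}$ |

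These are homotopy groups of stunted projective spaces, which go back to Paechter [Pa], so the table serves as a check.

We spell out the case $d\equiv3\bmod8$, $k=3$. Here $X$ is spin, and $\frac12p_1$ is the nonzero element of $H^4(X;\mathbb Z)=\mathbb Z_2$. For $q=2,4,8$ and $q\ge16$, we find
$$|A_q|=2,4,4,4,\qquad|R^4_q|=2,2,1,1,\qquad\mathrm{ord}(\mu_q)=1,1,2,1.$$
Hence $|\pi^{d-3}(X)/q|=4,16,32,64$, and the 2-primary part is $\mathbb Z_4\oplus\mathbb Z_{16}$.

In this case $\nu$ has order 24 but does not generate a summand, although $p_1\equiv0\bmod3$. The splitting assertion at the end of [LPW, Theorem 1.3], in the arXiv version we consulted, therefore needs an additional hypothesis at the prime 2.

**Example 7.2.** The norm classes cannot be omitted. Let $W$ be the mapping torus of the map that exchanges the factors of $S^2\times S^2$. Let $\xi$ be the plane bundle whose Euler class $e$ restricts to $y_1+y_2$ on the fibre. Choose a sphere bundle $X\to W$, with fibre of dimension at least five, whose total space has the pullback of $\xi$ as stable normal bundle. Then $\pi^n(X)=\pi_3(W^\xi)$ for $n=\dim X-3$.

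We have $H_i(W)=\mathbb Z$ for $0\le i\le5$, and $p_1=e^2$ is twice a generator. So $m=12$, $\mu_q=0$ for even $q$, and $\mu_q\ne0$ for $q=3^r$. Let $q$ be even. Then $|H^2|=|A_q|=2$ and $I^4_q=0$. The nontrivial double cover is $S^1\times S^2\times S^2$, and $N(y_1)$ restricts to $y_1y_2$ on the fibre. Thus $|R^4_q|=2$, and $\pi^n(X)\cong\mathbb Z\oplus\mathbb Z_4$. Without the norm class, the formula would be wrong by a factor of two.

## 8. Application to vector bundles

Let $E$ be a vector bundle of rank $n$ over a closed connected manifold $X$ of dimension $n+k$. Let $\xi$ be the stable class of $E-TX$. For $n\ge k+2$, the fibrewise Pontryagin–Thom construction identifies the homotopy classes of sections of the sphere bundle $S(E\oplus\mathbb R)$ with $\pi_k(X^\xi)$.

The zero locus of a transverse section of $E$ defines an element of this group. For $n\ge k+3$, this element vanishes if and only if $E$ has a non-vanishing section [Kos]. Since our proofs allow an arbitrary stable bundle, they compute the group for every $E$.

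**Corollary 8.1.** *Let $k\in\{2,3\}$ and $n\ge k+2$. The group of homotopy classes of sections of $S(E\oplus\mathbb R)$ is determined by the formula of Theorem 1.1 or Theorem 1.2, with all characteristic classes taken from $E-TX$. In particular,*
$$w=w_1(E)+w_1(X),\qquad v=w_2(E)+w_1(E)w_1(X)+w_1^2(X)+w_2(X).$$
*For $n\ge k+3$, this is the group that contains the complete obstruction to a non-vanishing section of $E$.*
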